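\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newtheorem*{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{The fractional Brunn-Minkowski inequality holds asymptotically,\\ uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bobkov, Madiman and Wang conjectured that $|\cdot|^{1/d}$ is fractionally superadditive under Minkowski summation of compact subsets of $\R^d$. This is false for $d\ge7$, and Barthe and Madiman proved the weaker inequality in which the exponent $1/d$ is removed. We show that the original inequality holds up to a factor $1+C\eps^{1/80}$ as soon as each of its terms is at most $\eps$ times the term of the full sum. The constant $C$ is absolute: it depends neither on the dimension, nor on the number of sets, nor on the fractional partition. We also show that the factor cannot be smaller than $1+(1-o(1))\,\eps\log(1/\eps)$.
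\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $|A|$ for the Lebesgue measure of $A\subset\R^d$. The basic link between volume and addition of sets is the Brunn-Minkowski-Lyusternik inequality (see \cite{Gar02}), according to which
\begin{equation}\label{eq:BM}
|A+B|^{\frac1d}\ge |A|^{\frac1d}+|B|^{\frac1d}
\end{equation}
whenever $A$ and $B$ are compact and nonempty. Given such sets $A_1,\dots,A_M$, put $A_S=\sum_{i\in S}A_i$ for $S\subset[M]=\{1,\dots,M\}$, with $A_\emptyset=\{0\}$. Inequality \eqref{eq:BM} bounds the volume of $A_{[M]}$ from below in terms of the sums $A_S$ over disjoint blocks $S$. Bobkov, Madiman and Wang proposed to let the blocks overlap. A \emph{fractional partition} of $[M]$ is a collection $\cG$ of nonempty subsets with weights $\beta_S\ge0$ such that $\sum_{S\ni i}\beta_S=1$ for every $i$.

\begin{conj}\label{conj}\cite{BMW11}
For all nonempty compact $A_1,\dots,A_M\subset\R^d$ and every fractional partition $(\cG,\beta)$,
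\begin{equation}\label{eq:conj}
|A_{[M]}|^{\frac1d}\ge\sum_{S\in\cG}\beta_S\,|A_S|^{\frac1d}.
\end{equation}
\end{conj}

The inequality is true for convex sets \cite{BMW11}, and so is its counterpart for entropy powers \cite{MG19}. For compact sets it was disproved by Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ16} when $d\ge12$, and by Fradelizi, L\'angi and Zvavitch \cite{FLZ22} when $d\ge7$. The closest work to ours is that of Barthe and Madiman \cite{BaM}. Extending results of \cite{GMR10,FMMZ18} on sets $S$ of cardinality $M-1$, they proved that
\begin{equation}\label{eq:BaM}
|A_{[M]}|\ge\sum_{S\in\cG}\beta_S\,|A_S|
\end{equation}
in every dimension, which settles Conjecture~\ref{conj} on the line. The equality cases of \eqref{eq:BaM} were studied by Meyer \cite{Mey}, and related questions for $L_p$-sums are considered in \cite{FMMSZ}.

When $d\ge2$ and the total weight $\sum\beta_S$ is large, \eqref{eq:BaM} and \eqref{eq:conj} are of different orders of magnitude. Our aim is to show that it is \eqref{eq:conj} which gives the truth, for the exponent and for the leading constant. When its terms are small compared with the full sum, the conjectured inequality holds up to a factor tending to $1$, at a polynomial rate which does not depend on the dimension. A new family of counterexamples shows that a polynomial error is unavoidable.

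The results are stated in Section~\ref{sec:main}. Section~\ref{sec:pf} contains the main argument. Three lemmas on sumsets that it uses are proved in Section~\ref{sec:other}, where the counterexamples are also constructed. Section~\ref{sec:rmks} lists what remains open.

\section{Main Results}
\label{sec:main}

In all that follows, $A_1,\dots,A_M$ are nonempty compact subsets of $\R^d$, and the constants $C$, $C_0$ and those implicit in $O(\cdot)$ are absolute. Truncating the terms allows us to state the main result with no hypothesis on the sets.

\begin{theo}\label{thm:main}
For every fractional partition $(\cG,\beta)$ of $[M]$ and every $\eps\in(0,1]$,
\begin{equation}\label{eq:main}
\sum_{S\in\cG}\beta_S\,\min\Big\{|A_S|^{\frac1d},\ \eps\,|A_{[M]}|^{\frac1d}\Big\}\le\big(1+C\eps^{\frac1{80}}\big)\,|A_{[M]}|^{\frac1d}.
\end{equation}
\end{theo}

Thus \eqref{eq:conj} holds up to the factor $1+C\eps^{1/80}$ if $|A_S|^{1/d}\le\eps|A_{[M]}|^{1/d}$ for all $S\in\cG$. At the other end of the range, $\eps=1$ shows that it never fails by more than a bounded factor.

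Theorem~\ref{thm:main} is deduced in Section~\ref{ss:red} from the following statement on the growth of a sum when random summands are added to it.

\begin{theo}\label{thm:random}
Let $b\ge1$ and $p_1,\dots,p_M\in[0,1]$. Let $S$ be a random subset of $[M]$ such that $|A_S|>0$ almost surely and $\Prob(i\in S)\le p_i/b$ for all $i$. Let $T$ contain each $i$ with probability $p_i$, these choices being independent of each other and of $S$. Then
\[
\E\log|A_{S\cup T}|^{\frac1d}\ \ge\ \E\log|A_S|^{\frac1d}+\log b-C_0\,b^{-\frac1{40}}.
\]
\end{theo}

A first consequence is an inequality whose error term depends on the fractional partition only.

\begin{cor}\label{cor}
If $(\cG,\beta)$ is a fractional partition of total weight $b=\sum_{S\in\cG}\beta_S$, then
\[
|A_{[M]}|^{\frac1d}\ge\big(1-C_0\,b^{-\frac1{40}}\big)\;b\prod_{S\in\cG}\Big(|A_S|^{\frac1d}\Big)^{\beta_S/b}.
\]
\end{cor}

\begin{proof}
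We may assume that the product is not zero. Apply Theorem~\ref{thm:random} with all $p_i$ equal to $1$, and with $S$ distributed according to $\beta/b$.
\end{proof}

To compare with the earlier bounds, let $\cG$ consist of the lines of a projective plane of order $q$, each with weight $1/(q+1)$, so that $b=q+1/(q+1)$. Suppose that $|A_S|=1$ for every line. No two lines are disjoint, so \eqref{eq:BM} cannot be applied to them directly, and \eqref{eq:BaM} gives $|A_{[M]}|^{1/d}\ge b^{1/d}$. Corollary~\ref{cor} gives $(1-o(1))\,b$, while equal cubes give exactly $b$.

The error terms above cannot be removed.

\begin{theo}\label{thm:ex}
For every rational $b>1$ and every $\eta>0$, there exist $d$, $M$, a fractional partition $(\cG,\beta)$ of total weight $b$, and compact sets $A_i\subset\R^d$, such that $|A_S|=1$ for all $S\in\cG$ and
\[
|A_{[M]}|^{\frac1d}\le b^{1-\frac1b}+\eta .
\]
\end{theo}

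Theorem~\ref{thm:ex} is proved in Section~\ref{ss:ex}. By Corollary~\ref{cor}, these sets satisfy $|A_{[M]}|^{1/d}\ge b/2$ for large $b$. Hence Conjecture~\ref{conj} has counterexamples in which all the terms are arbitrarily small.

Let $1+\omega(\eps)$ be the best factor in \eqref{eq:main}. Theorem~\ref{thm:ex} gives $1+\omega(\eps)\ge b\eps$ for every rational $b>1$ with $b^{1-1/b}<1/\eps$. Letting $b$ increase to the solution of $b^{1-1/b}=1/\eps$, where $b\eps=b^{1/b}$, we obtain
\begin{equation}\label{eq:omega}
(1-o(1))\,\eps\log\frac1\eps\ \le\ \omega(\eps)\ \le\ C\eps^{\frac1{80}}\qquad(\eps\to0).
\end{equation}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:random}}
\label{sec:pf}

We translate the sets so that $0\in A_i$ for all $i$. Then $A_S$ increases with $S$.

\subsection{A reduction to a single scale}
\label{ss:red}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:random}. We may assume that $|A_{[M]}|=1$. We may also assume that $\eps$ is at most a small absolute constant $\eps_0$, since $\min\{r,\eps\}\le\eps_0^{-1}\min\{r,\eps_0\}$ for $r\in[0,1]$.

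Call \emph{packet} a triple $(S,\mu,a)$, where $\mu,a>0$ and $S$ is a random subset of $[M]$ with $\E\log|A_S|^{1/d}\ge\log a$. Its \emph{size} is $a$, its \emph{value} is $\mu a$, and its \emph{load} on $i$ is $\mu\,\Prob(i\in S)$. Every packet has size at most $1$. We start from the deterministic packets $(S,\beta_S,\min\{|A_S|^{1/d},\eps\})$, for those $S\in\cG$ with $\beta_S|A_S|>0$. Their total value is the left-hand side $\Sigma$ of \eqref{eq:main}. Their total load on each $i$ is at most $1$, and none of the following operations increases it.

We can lower the size of a packet. We can merge packets of equal size, by adding the numbers $\mu$ and taking the corresponding mixture of the random sets; this preserves the total value. Finally, we can grow a packet. For $1\le b\le\mu$, the numbers $p_i=b\,\Prob(i\in S)$ are at most $1$, and Theorem~\ref{thm:random} provides the packet
\begin{equation}\label{eq:grow}
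\Big(S\cup T,\ \frac{\mu}{b+1},\ a\,b\,e^{-C_0b^{-1/40}}\Big).
\end{equation}
If $a'/a$ exceeds a suitable absolute constant, some $b\in[a'/a,2a'/a]$ makes the new size equal to $a'$. So a packet of value at least $2a'$ can be grown to size $a'$, and it loses a fraction $O((a/a')^{1/40})$ of its value.

Put $a_k=\eps^{2^{k-1}}$ for $k\ge0$, so that $a_0=\sqrt\eps$ and $a_{k+1}=a_k^2$. We perform the following step for decreasing values of $k$, starting when all sizes exceed $a_{k+1}$ and ending with $k=1$. Let $u=\sqrt{a_{k-1}}$. Round each size lying in $(a_{k+1},a_k]$ down to the nearest number $a_k(1-u)^j$, $j\in\mathbb N$, and merge. This leaves $O(u^{-1}\log(1/a_k))$ packets of size at most $a_k$. Discard those of value less than $2a_{k-1}$, and grow the others to size $a_{k-1}$. If the total value was $w$ before the step, it is at least
\[
\big(1-O(a_{k-1}^{1/40})\big)\,w-O\big(a_{k-1}^{1/2}\log(1/a_k)\big)
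\]
after it. At the end all the packets have size $\sqrt\eps$, and their total value is
\[
w\ge\big(1-O(\eps^{1/80})\big)\Sigma-O(\eps^{1/80}).
\]
If $w\ge1$, merge them into one packet, for which $\mu=w/\sqrt\eps\ge\eps^{-1/2}$, and use \eqref{eq:grow} with $b=\mu$. The resulting size is at most $1$, so $w\le\exp(C_0\eps^{1/80})$. In all cases $\Sigma\le1+O(\eps^{1/80})$, which is Theorem~\ref{thm:main}.

\subsection{The cost of a summand}
\label{ss:cost}

The rest of this section proves Theorem~\ref{thm:random}. The idea is as follows. If adding $A_i$ to a set $P$ increases its volume only slightly, for each $i$, then an inequality of Pl\"unnecke type bounds the effect of adding $A_S$, and \eqref{eq:BM} turns this into a bound on $|A_S|^{1/d}$ which is almost additive in $S$. One would like to take for $P$ a sum of randomly chosen $A_i$. However, such a sum may have volume zero, and different sets $A_S$ may be extremely thin in different directions. We therefore thicken all the sums by one auxiliary set. Since \eqref{eq:BM} consumes one copy of it for each summand, the main task is to find a thickening whose further copies are almost free.

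We use Cartesian powers to eliminate constant factors, as in \cite{Ruz89,GMR08}. From now on, a \emph{set} is a nonempty compact subset $Y$ of $(\R^d)^k$ for some $k\ge1$, and
\[
h(Y)=\frac1{dk}\log|Y|.
\]
We call $Y$ \emph{solid} if $h(Y)>-\infty$. We identify $Y$ with its Cartesian powers. This is compatible with $h$, sums, dilations, inclusions and intersections, and it allows us to place any finite family of sets in a common space, of dimension as large as we please. Inequality \eqref{eq:BM} becomes $e^{h(Y+Y')}\ge e^{h(Y)}+e^{h(Y')}$. We write $nY$ and $Y/n$ for dilates, and $n*Y$ for the sum of $n$ copies of $Y$. All our random sets take finitely many values.

\begin{defi}
The cost of a set $B$ on a solid set $Y$ is
\[
c(Y,B)=\sup_H\big\{h(Y+H+B)-h(Y+H)\big\}\in[0,\infty],
\]
where $H$ ranges over all sets.
\end{defi}

The cost is invariant under translation of either set, and it is monotone and subadditive in $B$. Moreover, for every set $Y'$ and every integer $n\ge1$,
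\begin{equation}\label{eq:rules}
c(Y+Y',B)\le c(Y,B),\qquad c(Y/n,B)=c(Y,nB)\le n\,c(Y,B),
\end{equation}
the last inequality because $nB\subset n*B$. These rules will be used without comment.

We need three lemmas, which are proved in Section~\ref{sec:other}. The first is a form of the lemma of Petridis \cite{Pet12}.

\begin{lem}\label{lem:pet}
Let $Y$ be solid, let $B_1,\dots,B_r$ be sets, and let $\eta>0$. There is a solid $Y'\subset Y$ such that $c(Y',B_j)\le h(Y+B_j)-h(Y)+\eta$ for all $j$.
\end{lem}

In the other two, $\gamma(Y)=\sum_{j=1}^r w_j\,c(Y,B_j)$ for some fixed sets $B_j$ and weights $w_j\in(0,1]$.

\begin{lem}\label{lem:int}
Let $Y,Y'$ be solid, with $\gamma(Y)$ and $\gamma(Y')$ finite. Place them in a common space of sufficiently large dimension, and let $y,y'$ be independent and uniform in $Y,Y'$. There is a compact set $F$ with $\Prob(y-y'\in F)\ge0.9$ such that, for each $v\in F$, the set $Y\cap(Y'+v)$ contains a solid set $Y''$ with $\gamma(Y'')\le\gamma(Y)+\gamma(Y')+1$.
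\end{lem}

\begin{lem}\label{lem:diff}
Let $Z$ be solid with $\gamma(Z)<\infty$, and let $K_1,K_2,K_3$ be independent random sets. Assume that
\[
\E h(Y+K_j)\ge\E h(Z+K_j)-\sigma\qquad(j=1,2)
\]
for every solid $Y\subset Z$ with $\gamma(Y)\le2\gamma(Z)+1$. Then there is a solid $Z'\subset Z$ with $\gamma(Z')\le\gamma(Z)+1$ and
\[
\E h(Z'-Z'+K_3)\le\E h(Z+K_1+K_2+K_3)+\E h(Z+K_1+K_2)-\E h(Z+K_2)+3\sigma .
\]
\end{lem}

\subsection{Random sums on which the summands are cheap}
\label{ss:random}

We now adopt the setting of Theorem~\ref{thm:random}. Indices with $p_i=0$ play no role, and we delete them. Let $\xi_i$ be uniform on $[0,1/p_i]$, these variables being independent of each other and of $S$. For $0\le s\le1$ let $T_s=\{i:\xi_i\le s\}$, and realize $T$ as $T_1$. For solid $Y$ define
\[
\cC(Y)=\sum_ip_i\,c(Y,A_i),\qquad g_Y(s)=\E h(Y+A_{T_s}).
\]
By subadditivity,
\begin{equation}\label{eq:avg}
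\E\,c(Y,A_S)\le\cC(Y)/b,\qquad \E\,c(Y,A_{T_s})\le s\,\cC(Y),\qquad \E\,c(Y,A_{S\cap T_s})\le s\,\cC(Y)/b .
\end{equation}
The function $g_Y$ is a nondecreasing polynomial on $[0,1]$. By the mean value theorem, for each $\delta\in(0,1]$,
\begin{equation}\label{eq:mvt}
g_Y'(s)\le\big(g_Y(1)-g_Y(0)\big)/\delta\quad\text{for some }s\in(0,\delta).
\end{equation}

The growth rate of a random sum controls the cost of the summands that it has not used. A second, disjoint random sum takes care of the others.

\begin{lem}\label{lem:two}
Let $Y,Y'$ be solid and let $s,s'>0$ with $s+s'\le1$. There is a random solid set $P\subset Y+Y'+A_{T_{s+s'}}$, determined by $T_s$ and $T_{s+s'}$, such that
\[
\E\,\cC(P)\le g_Y'(s)+s\,g_{Y'}'(s')+1 .
\]
\end{lem}

\begin{proof}
Let $I=T_s$ and $I'=T_{s+s'}\setminus T_s$; the latter has the law of $T_{s'}$. Put
\[
\Delta_i=h(Y+A_{I\cup\{i\}})-h(Y+A_{I\setminus\{i\}}),
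\]
and define $\Delta_i'$ in the same way from $Y'$ and $I'$. Both are nonnegative and independent of $\xi_i$. Differentiating gives the Margulis-Russo formulas $g_Y'(s)=\sum_ip_i\E\Delta_i$ and $g_{Y'}'(s')=\sum_ip_i\E\Delta_i'$.

Apply Lemma~\ref{lem:pet}, with $\eta=1/M$ and the sets $A_1,\dots,A_M$, to $Y+A_I$ and to $Y'+A_{I'}$. Let $P$ be the sum of the two resulting subsets. Then $c(P,A_i)\le\Delta_i+1/M$ if $i\notin I$. If $i\in I$, then $i\notin I'$, so $c(P,A_i)\le\Delta_i'+1/M$. It remains to take expectations and to note that $\Prob(i\in I)\le s$.
\end{proof}

Let
\[
\Lambda=\log b,\qquad\theta=\Lambda-\E\big[h(A_{S\cup T})-h(A_S)\big].
\]
We must show that $\theta\le C_0b^{-1/40}$. We may assume that $\theta\ge0$. Since $\theta\le\Lambda$, we may also assume that $b$ exceeds any given absolute constant.

For each value of $S$, Lemma~\ref{lem:pet} gives a solid $Z_S\subset A_S$ with $c(Z_S,A_I)\le h(A_{S\cup I})-h(A_S)+1/b$ for all $I\subset[M]\setminus S$. Therefore
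\begin{equation}\label{eq:ZS}
\E\,c(Z_S,A_{T\setminus S})\le\Lambda-\theta+1/b\le2\Lambda .
\end{equation}
Let $\delta\in[1/b,1/2]$. Conditionally on $S$, replace the sets $A_i$ with $i\in S$ by $\{0\}$, and apply Lemma~\ref{lem:two} with $Y=Y'=Z_S$ and with $s=s'$ given by \eqref{eq:mvt}. By \eqref{eq:ZS}, we obtain a random solid set $P_\delta$ such that
\[
P_\delta\subset Z_S+A_S+A_{T_{2\delta}\setminus S},\qquad \E\sum_{i\notin S}p_i\,c(P_\delta,A_i)\le4\Lambda/\delta .
\]
For every solid $Y$ we then have
\begin{align}
\E\,\cC(Y+P_\delta)&\le\cC(Y)/b+4\Lambda/\delta,\label{eq:Pa}\\
\E\,c(Y,P_\delta)&\le4\delta\,\cC(Y),\label{eq:Pb}\\
\max\big\{\E h(Y+P_\delta),\ \E h(Y+A_T)\big\}&\le h(Y)+2\,\cC(Y)/b+2\Lambda.\label{eq:Pc}
\end{align}
For \eqref{eq:Pa}, use the cost on $Y$ when $i\in S$ and the cost on $P_\delta$ otherwise. Inequality \eqref{eq:Pb} follows from \eqref{eq:avg} and $Z_S\subset A_S$. For \eqref{eq:Pc}, both $P_\delta$ and $A_T$ lie in translates of $Z_S+A_S+A_{T\setminus S}$, and
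\[
h(Y+Z_S+A_S+A_{T\setminus S})\le h(Y)+2c(Y,A_S)+c(Z_S,A_{T\setminus S}).
\]
We also need a version of \eqref{eq:Pc} for dilates. Let $1\le n\le b$ be an integer and put $Y'=Y+P_{1/2}$. Then $Y'/n$ contains a translate of $Y/n$, and $\cC(Y'/n)\le b\,\cC(Y')$. Applying \eqref{eq:Pc} to each value of $Y'/n$, and then \eqref{eq:Pa} and \eqref{eq:Pc} to $Y$, we get
\begin{equation}\label{eq:Pd}
\E h(Y/n+A_T)\le h(Y/n)+4\,\cC(Y)/b+20\Lambda .
\end{equation}

\subsection{Construction of the thickening}
\label{ss:thick}

We fix the integers
\[
L=\lfloor b^{1/36}\rfloor,\qquad m=L^6,\qquad n=\lfloor b/L^3\rfloor .
\]
Note that $m^6\le b$. The next result says that a single copy of $D/n$ is as good as a set on which $D$ costs almost nothing.

\begin{prop}\label{prop}
There exist a solid set $D$ and a random solid set $V$ such that
\begin{enumerate}
\item[(i)] $\E\,c(V,D)=O(\Lambda/m)$;
\item[(ii)] $\E h(P+V)\le h(P+D/n)+4\,\cC(P)/m$ for every solid set $P$;
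\item[(iii)] $\cC(D)=O(\Lambda m^4)$ and $h(m*D)\le h(D)+O(\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a reference level.} Let $U$ be the infimum of $h(Y)+\cC(Y)$ over solid sets $Y$. We have $U<\infty$ by Lemma~\ref{lem:pet}, and $U\ge\E h(A_S)>-\infty$ by \eqref{eq:avg}. Testing the infimum on $Y+P_{1/2}$ and using \eqref{eq:Pa} and \eqref{eq:Pc} gives
\begin{equation}\label{eq:U}
h(Y)\ge U-3\,\cC(Y)/b-10\Lambda\qquad\text{for every solid }Y.
\end{equation}
Choose $W$ with $h(W)+\cC(W)\le U+1$. By \eqref{eq:U}, $\cC(W)=O(\Lambda)$. Every solid $Y$ with $\cC(Y)\le2\,\cC(W)+1$ satisfies $h(Y)\ge U-\cC(Y)\ge h(W)-O(\Lambda)$. So Lemma~\ref{lem:diff}, with $\gamma=\cC$ and $K_1=K_2=K_3=\{0\}$, gives a solid $W'$ with
\begin{equation}\label{eq:W}
\cC(W')=O(\Lambda),\qquad h(W'-W')\le U+O(\Lambda).
\end{equation}
In the rest of the proof we take
\[
\gamma(Y)=\cC(Y)+\cC(-Y)=\sum_ip_i\big(c(Y,A_i)+c(Y,-A_i)\big).
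\]
Then $\gamma(W'-W')\le2\,\cC(W')=O(\Lambda)$.

\medskip
\emph{Step 2: a stable set.} Let $\delta_1=m^{-6}$, $\delta_2=m^{-4}$ and $\delta_3=m^{-2}$. Let $K_1,K_2,K_3$ be independent, $K_j$ being the sum of $m$ independent copies of $P_{\delta_j}$. Iterating \eqref{eq:Pa} gives $\E\,\cC(Y+K_j)\le b^{-m}\cC(Y)+8\Lambda/\delta_j$. Together with \eqref{eq:Pb}, this shows that
\begin{equation}\label{eq:K}
\E\,c(Y,K_j)\le4m\delta_j\,\cC(Y),\qquad\text{and}\qquad \E\,\cC(Y+K_j)\le9\Lambda/\delta_j\quad\text{if }\cC(Y)\le b^m .
\end{equation}
Combining the two bounds, we have
\begin{equation}\label{eq:KK}
\E\,c(Y+K_k,K_j)\le36\Lambda/m\qquad\text{if $j<k$ and }\cC(Y)\le b^m .
\end{equation}
For integers $1\le\ell\le m/2$, put
\[
\psi(\ell)=\inf\Big\{\sum_{j=1}^3\E h(Y+K_j)\ :\ Y\text{ solid},\ \gamma(Y)\le b^{2\ell}\Big\}.
\]
By \eqref{eq:U}, \eqref{eq:K} and $\delta_j\ge1/b$, each of the three terms is at least $U-37\Lambda$. Taking $Y=W'-W'$ and using \eqref{eq:W} and \eqref{eq:K}, we get $\psi(1)\le3U+O(\Lambda)$. As $\psi$ is nonincreasing, there is $\ell\le m/2-1$ with $\psi(\ell)-\psi(\ell+1)=O(\Lambda/m)$. This use of the pigeonhole principle follows Sanders \cite{San10}.

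Let $Z$, with $\gamma(Z)\le b^{2\ell}$, attain $\psi(\ell)$ up to $1/m$. Then
\begin{equation}\label{eq:Zup}
\E h(Z+K_3)\le U+O(\Lambda).
\end{equation}
Passing to a subset of $Z$ can only decrease each of the three terms. Hence every solid $Y\subset Z$ with $\gamma(Y)\le b^{2\ell+2}$ satisfies
\begin{equation}\label{eq:stable}
\E h(Y+K_j)\ge\E h(Z+K_j)-O(\Lambda/m)\qquad(j=1,2,3).
\end{equation}

\medskip
\emph{Step 3: the set $D$.} By Lemma~\ref{lem:diff}, \eqref{eq:stable} and \eqref{eq:KK}, there is a solid $Z'\subset Z$ with $\gamma(Z')\le b^{2\ell}+1\le b^m$ and
\[
\E h(Z'-Z'+K_3)\le\E h(Z+K_3)+O(\Lambda/m).
\]
By \eqref{eq:K} applied to $-Z'$, \eqref{eq:KK} applied to $Z'$, and Markov's inequality, some value $K$ of $K_2$ satisfies both $\cC(-Z'+K)=O(\Lambda m^4)$ and $\E\,c(Z'+K_3,K)=O(\Lambda/m)$. Set $D=-Z'+K$. The first part of (iii) holds, and \eqref{eq:U} gives $h(D)\ge U-O(\Lambda)$. Moreover $\gamma(D)\le\gamma(Z')$, and
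\begin{equation}\label{eq:D}
\E h(Z'+K_3+D)\le\E h(Z+K_3)+O(\Lambda/m).
\end{equation}

\medskip
\emph{Step 4: the set $V$.} Lemma~\ref{lem:int} gives a vector $v$ and a solid $Z''\subset Z'\cap(D/n+v)$ with
\[
\gamma(Z'')\le(n+1)\gamma(Z')+1\le b^{2\ell+2}.
\]
By \eqref{eq:D} and \eqref{eq:stable}, the expectation of $h(Z''+K_3+D)-h(Z''+K_3)$ is $O(\Lambda/m)$. So Lemma~\ref{lem:pet}, applied to each value of $Z''+K_3$, gives a random solid $V\subset Z''+K_3$ satisfying (i). Property (ii) follows from $V\subset D/n+v+K_3$ and \eqref{eq:K}. Finally, by (i), the inclusion $V\subset Z+K_3$ and \eqref{eq:Zup},
\[
h(m*D)\le\E h(V+m*D)\le\E h(V)+m\,\E\,c(V,D)\le U+O(\Lambda)\le h(D)+O(\Lambda).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
\label{ss:end}

Put $Q=D/n$, $N=L^3$ and $\kappa=n/b$, so that $\frac12L^{-3}\le\kappa\le L^{-3}$. For $0<s\le1$ let
\[
G(s)=\E h\big(\lceil sN\rceil*Q+A_{T_s}\big).
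\]
This function is nondecreasing and piecewise polynomial. By \eqref{eq:Pd} with $Y=N*D$ and Proposition~\ref{prop}(iii),
\begin{equation}\label{eq:window}
h(Q)\le g_Q(s)\le G(s)\le h(Q)+O(\Lambda).
\end{equation}
Let $\alpha=L^{-25}$, $T'=T\setminus T_\alpha$, and
\[
x=\E h(N*Q+A_{T'}).
\]
Cut $(\alpha,1]$ into $L^2$ intervals of length $s_*=(1-\alpha)L^{-2}$. This writes $N*Q+A_{T'}$ as a sum of $L^2$ random sets, each with the law of $L*Q+A_{T_{s_*}}$. Since $\lceil s_*N\rceil=L$, inequality \eqref{eq:BM} and the concavity of the logarithm give $x\ge G(s_*)+2\log L$. In other words,
\begin{equation}\label{eq:phi}
\varphi(s):=e^{G(s)-x}\le L^{-2}\qquad\text{for }0<s\le s_* .
\end{equation}

\medskip
\emph{The thickened sets $A_S$ are large.} By Lemma~\ref{lem:two}, \eqref{eq:mvt} and \eqref{eq:window}, there is a random solid $P_0\subset2*Q+A_{T_\alpha}$, independent of $S$, with $\E\,\cC(P_0)=O(\Lambda/\alpha)$. We use it to remove the indices of $S$ from $T'$:
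\begin{align*}
h(N*Q+A_{T'})&\le h(N*Q+P_0+A_{T'\setminus S})+c(P_0,A_S)\\
&\le h\big((N+2)*Q+A_{T\setminus S}\big)+c(Q,A_{S\cap T_\alpha})+c(P_0,A_S).
\end{align*}
By \eqref{eq:avg}, the last two terms have expectations at most $\alpha\,\cC(D)=O(\Lambda/L)$ and $O(\Lambda/(\alpha b))=O(\Lambda/L)$. For the first term, adding $Z_S\subset A_S$ shows that
\[
h\big((N+2)*Q+A_{T\setminus S}\big)\le h\big((N+2)*Q+A_S\big)+c(Z_S,A_{T\setminus S}).
\]
Let $B_S=(N+2)*D+nA_S$, which is the dilate by $n$ of $(N+2)*Q+A_S$. Taking expectations and using \eqref{eq:ZS}, we obtain
\begin{equation}\label{eq:large}
\E h(B_S)\ge x+\log\kappa+\theta-O(\Lambda/L).
\end{equation}

\medskip
\emph{An upper bound for the same sets.} Let $P$ be any random solid set with $\E\,\cC(P)<\infty$, and take $P,V,S$ independent. By \eqref{eq:BM},
\[
\log\big(1+e^{h(B_S)-h(P+V)}\big)\le c(P+V,B_S)\le(N+2)\,c(V,D)+n\,c(P,A_S).
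\]
Since $N/m\le2\kappa$, Proposition~\ref{prop}(i) and \eqref{eq:avg} show that the right-hand side has expectation at most $\kappa\Gamma$, for any number $\Gamma\ge\E\,\cC(P)+C\Lambda$. The function $y\mapsto\log(1+e^y)$ is convex, so Jensen's inequality gives
\[
\E h(B_S)-\E h(P+V)\le\log(e^{\kappa\Gamma}-1)\le\log(\kappa\Gamma)+\kappa\Gamma .
\]
With \eqref{eq:large} and Proposition~\ref{prop}(ii), this yields
\begin{equation}\label{eq:iso}
\theta\le\E h(P+Q)-x+\log\Gamma+O(\Gamma/L^3)+O(\Lambda/L).
\end{equation}

\medskip
\emph{The choice of $P$.} By \eqref{eq:mvt} and \eqref{eq:window}, there is $s'\in(0,1/N)$ with $g_Q'(s')=O(\Lambda L^3)$. Given $s\in(0,s_*)$ with $sN$ not an integer, take $P$ from Lemma~\ref{lem:two} with $Y=\lceil sN\rceil*Q$ and $Y'=Q$. Then $g_Y'(s)=G'(s)$, and
\[
\E\,\cC(P)\le G'(s)+O(\Lambda L),\qquad \E h(P+Q)\le G(s+2/N).
\]
So we can use \eqref{eq:iso} with $\Gamma=G'(s)+O(\Lambda L)$. By $\log y\le y-1$ and \eqref{eq:phi},
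\[
G(s)-x+\log\Gamma=\log\big(\varphi(s)\Gamma\big)\le\varphi'(s)-1+O(\Lambda/L).
\]
Therefore
\[
\theta\le\big[G(s+2/N)-G(s)\big]+\big[\varphi'(s)-1\big]+O\big(G'(s)/L^3\big)+O(\Lambda/L).
\]
We average over $s\in(0,s_*)$, recalling that $G$ and $\varphi$ are nondecreasing. By \eqref{eq:window}, the first and third terms have averages $O(\Lambda/(L^3s_*))=O(\Lambda/L)$. By \eqref{eq:phi}, the second has average at most $\varphi(s_*)/s_*-1\le2\alpha$. Hence
\[
\theta=O(\Lambda/L)=O\big(b^{-1/36}\log b\big)=O\big(b^{-1/40}\big).
\]
This proves Theorem~\ref{thm:random}, and with it Theorem~\ref{thm:main}.

\section{Other proofs}
\label{sec:other}

\subsection{The lemma of Petridis for compact sets}

\begin{proof}[Proof of Lemma~\ref{lem:pet}]
We adapt the argument of \cite{Pet12}. Place the sets in a common space $\R^\nu$ with $\log(2r)\le\eta\nu$. For compact $X\subset\R^\nu$, possibly empty, let
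\[
f(X)=\sum_{j=1}^r\frac{|X+B_j|}{|Y+B_j|}-2r\,\frac{|X|}{|Y|}.
\]
This function is translation invariant and satisfies $f(X\cup X')+f(X\cap X')\le f(X)+f(X')$. It is continuous along decreasing sequences of compact sets, and $f(Y)=-r$.

Starting from $Y_0=Y$, choose compact sets $Y_{k+1}\subset Y_k$ such that $f(Y_{k+1})$ is at most $f(Y_k)$ and is within $2^{-k}$ of the infimum of $f$ on compact subsets of $Y_k$. Then $Y_\infty=\bigcap Y_k$ satisfies $f(Y_\infty)\le-r$, so it has positive measure, and $f(Y_\infty)\le f(X)$ for every compact $X\subset Y_\infty$. It follows that, for every compact $X$ and every point $u$,
\[
f\big(X\cup(Y_\infty+u)\big)\le f(X)+f(Y_\infty)-f\big((X-u)\cap Y_\infty\big)\le f(X).
\]
By induction, $f(Y_\infty+H)\le0$ for finite $H$. Let $Y'$ be the support of the restriction of Lebesgue measure to $Y_\infty$, so that $|Y_\infty\setminus Y'|=0$. Fix $j$, and write $B=B_j$ and $\lambda=2r|Y+B|/|Y|$. We have shown that
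\begin{equation}\label{eq:pet}
|Y'+H+B|\le\lambda\,|Y'+H|
\end{equation}
for finite $H$, hence also for countable $H$.

Now let $H$ be compact, let $H_\rho$ be its open $\rho$-neighborhood, and let $H'$ be a countable dense subset of $H_\rho$. We claim that $X=(Y'+B+H_\rho)\setminus(Y'+B+H')$ is null. The continuous function $u\mapsto|X\cap(Y'+B+u)|$ vanishes on $H'$, hence on $H_\rho$. Integrating it over $H_\rho$ gives $\int_X|(Y'+B)\cap(y-H_\rho)|\,dy=0$. The integrand is positive, because an open set which meets $Y'+B$ does so in positive measure. This proves the claim. Thus $|Y'+H+B|\le\lambda|Y'+H_\rho|$, and $\rho\to0$ gives \eqref{eq:pet} for compact $H$.

Finally, let $H\subset(\R^\nu)^k$ be compact, and put $X_i=(Y')^k+H+B^i\times\{0\}^{k-i}$ for $0\le i\le k$. Each nonempty section of $X_{i-1}$ parallel to the $i$-th factor has the form $Y'+H'$ with $H'$ compact, and the corresponding section of $X_i$ is $Y'+H'+B$. By \eqref{eq:pet} and Fubini's theorem, $|X_k|\le\lambda^k|X_0|$. Hence $c(Y',B)\le\nu^{-1}\log\lambda$, as required.
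\end{proof}

\subsection{Intersections and differences}

Both proofs use the inclusion $(Y\cap Y')+B\subset(Y+B)\cap(Y'+B)$, in the manner of Katz and Koester \cite{KK10}. The second one also counts paths, as in the proof of the Balog-Szemer\'edi-Gowers theorem \cite{Gow98}.

\begin{proof}[Proof of Lemma~\ref{lem:int}]
Place $Y$, $Y'$ and the $B_j$ in $\R^\nu$, with $\nu>r\log(20r)$, and write $Y_v=Y\cap(Y'+v)$. The vector $v=y-y'$ has density $|Y_v|/(|Y||Y'|)$, and the inclusion above gives $\int|Y_v+B_j|\,dv\le|Y+B_j|\,|Y'+B_j|$. So
\[
\E\,\frac{|Y_v+B_j|}{|Y_v|}\le e^{\nu(c(Y,B_j)+c(Y',B_j))}.
\]
By Markov's inequality, with probability at least $0.95$ the set $Y_v$ is solid and
\[
h(Y_v+B_j)-h(Y_v)\le c(Y,B_j)+c(Y',B_j)+\nu^{-1}\log(20r)\qquad\text{for all }j.
\]
Take a compact set $F$ of such vectors $v$, of probability at least $0.9$, and apply Lemma~\ref{lem:pet} to each $Y_v$ with $\eta$ small enough.
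\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Place $Z$, the $B_j$ and all the values of the $K_j$ in $\R^\nu$, with $\nu$ large. Call a compact $Y\subset Z$ \emph{good} if $\E h(Y+K_j)\ge\E h(Z+K_j)-\sigma$ for $j=1,2$. This property passes to larger subsets of $Z$.

Take $F$ from Lemma~\ref{lem:int} with $Y=Y'=Z$. Then $Z\cap(Z+v)$ is good for every $v\in F$. Since $Z\cap(Z-v)$ is a translate of it, we may enlarge $F$ so that $F=-F$. If $Y\subset Z$ is compact and $|Y|\ge|Z|/2$, then $h(Y+B_j)-h(Y)\le c(Z,B_j)+\nu^{-1}\log2$. By Lemma~\ref{lem:pet}, such a $Y$ contains a solid set on which $\gamma$ is at most $\gamma(Z)+1$. In particular, $Y$ is good.

Let
\[
Z_0=\big\{z\in Z:\ |Z\cap(z+F)|\ge\tfrac34|Z|\big\}.
\]
This set is compact, and $|Z_0|\ge0.6\,|Z|$ by Markov's inequality. So it contains a solid $Z'$ with $\gamma(Z')\le\gamma(Z)+1$. For $z,z'\in Z'$, the set $Z\cap(z+F)\cap(z'+F)$ has measure at least $|Z|/2$, and is therefore good.

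We use the following counting principle twice. Let $J$ be a set and $X,X'$ be random solid sets, all in $\R^\nu$. If $\E h(X\cap(X'-u))\ge a$ for every $u\in J$, then
\begin{equation}\label{eq:count}
h(J)\le\E h(X)+\E h(X')-a .
\end{equation}
Indeed, H\"older's inequality gives
\[
|J|\,e^{\nu a}\le\int\exp\big(\E\log|X\cap(X'-u)|\big)\,du\le\exp\big(\E\log(|X|\,|X'|)\big).
\]

Let $H\subset\R^\nu$ be any set. First take $J=F+H$, $X=Z+K_1$ and $X'=X+H$. If $u\in v+H$ with $v\in F$, then $X\cap(X'-u)$ contains $(Z\cap(Z-v))+K_1$. So \eqref{eq:count} gives
\begin{equation}\label{eq:F1}
h(F+H)\le\E h(Z+K_1+H)+\sigma .
\end{equation}
Next take $J=Z'-Z'+H$, $X=F+K_2$ and $X'=X+H$. If $u\in z-z'+H$ with $z,z'\in Z'$, then $X\cap(X'-u)$ contains $\big(Z\cap(z+F)\cap(z'+F)\big)-z+K_2$. So
\begin{equation}\label{eq:F2}
h(Z'-Z'+H)\le\E h(F+K_2)+\E h(F+K_2+H)-\E h(Z+K_2)+\sigma .
\end{equation}
Bound the first two terms on the right of \eqref{eq:F2} by means of \eqref{eq:F1}, and average over $H=K_3$.
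\end{proof}

\subsection{The counterexamples}
\label{ss:ex}

We prove Theorem~\ref{thm:ex}. As in \cite{FMMZ16,FLZ22}, the sets are unions of flat boxes. Write $b=n/q$ with integers $n>q\ge2$, which we can take as large as we wish. The summands are indexed by the $q$-element subsets $I$ of $[n]$. For $a\in[n]$, let $S_a=\{I:a\in I\}$ have weight $1/q$. This is a fractional partition of total weight $b$.

A \emph{selection} is a map $\pi$ with $\pi(I)\in I$ for all $I$. Call it \emph{complete} if, for some $a$, we have $\pi(I)=a$ for all $I\in S_a$. Fix $\rho>0$ and an integer $k\ge1$. Our space has $k$ coordinates for each $(q-1)$-element subset $\Omega$ of $[n]$, and one coordinate for each incomplete selection. Let $A_I=\bigcup_{a\in I}R_{I,a}$, where $R_{I,a}$ is a box $\prod_j[0,l_j]$ with the following sides.
\begin{itemize}
\item In a coordinate attached to $\Omega$, the side is $1$ if $\Omega=I\setminus\{a\}$, it is $\rho/(n-q+1)$ if $a\in\Omega\subset I$, and it is $0$ if $\Omega\not\subset I$.
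\item In the coordinate attached to an incomplete selection $\pi$, the side is $0$ if $\pi(I)=a$, and $1$ otherwise.
\end{itemize}
By symmetry, the sets $A_{S_a}$ all have the same volume. Each of them contains the box $\sum_{I\ni a}R_{I,a}$. The sides of this box are $\rho$ for $\Omega\ni a$, $1$ for $\Omega\not\ni a$, and at least $1$ in the remaining coordinates. Hence
\[
|A_{S_a}|\ge\rho^{k\binom{n-1}{q-2}}.
\]

The full sum is the union of the boxes $R_\pi=\sum_IR_{I,\pi(I)}$ over all selections. If $\pi$ is incomplete, then $R_\pi$ is flat in the coordinate attached to $\pi$. Suppose that $\pi$ is constantly equal to $a$ on $S_a$. For $\Omega\ni a$, the side of $R_\pi$ is $\rho$. For $\Omega\not\ni a$, it is at most $N_\Omega+\rho$, where $N_\Omega$ is the number of $I$ with $I\setminus\{\pi(I)\}=\Omega$. There are $\binom{n-1}{q-1}$ sets $\Omega\not\ni a$, and $\sum N_\Omega\le\binom nq=b\binom{n-1}{q-1}$. The arithmetic-geometric mean inequality therefore gives
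\[
\Big|\sum_IA_I\Big|\le C_{n,q}\,(b+\rho)^{k\binom{n-1}{q-1}}\,|A_{S_a}|,
\]
where $C_{n,q}$ accounts for the number of selections and for the remaining coordinates, and depends only on $n$ and $q$. Since $d\ge k\binom n{q-1}$, after a common dilation which makes $|A_{S_a}|=1$ we get
\[
\Big|\sum_IA_I\Big|^{\frac1d}\le C_{n,q}^{1/k}\,(b+\rho)^{1-\frac1b+\frac1n}.
\]
It remains to choose $\rho$ small, $n$ large, and then $k$ large.

\section{Concluding remarks and open questions}
\label{sec:rmks}

\begin{itemize}
\item We have not determined the exact order of $\omega(\eps)$ in \eqref{eq:omega}. The exponents $1/80$ and $1/40$ were not optimized. It is natural to ask whether the examples of Theorem~\ref{thm:ex} have the right order, that is, whether the error in Theorem~\ref{thm:random} is $O(b^{-1}\log b)$.

\item The number $1+\omega(1)$ is the largest factor by which \eqref{eq:conj} can fail. It is finite by Theorem~\ref{thm:main}, and it is at least $\sup_b b^{1/b}=e^{1/e}$ by Theorem~\ref{thm:ex}. We do not know its value.

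\item The examples of Theorem~\ref{thm:ex} live in very high dimension, and our method passes to Cartesian powers. Neither decides whether \eqref{eq:conj} holds exactly in dimensions $2$ to $6$.
\end{itemize}

\end{document}
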